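\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rk}{\operatorname{rank}_{\Z[t^{\pm1}]}}

\begin{document}

\title{A Short Proof of Harvey's Theorem on the Cut Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harvey proved that every $m\geq1$ is the first Betti number of a closed
3--manifold whose infinite cyclic covers all have
$\Z[t^{\pm1}]$--torsion first homology. Such a manifold has cut number~1.
We give a short proof, using only ordinary rational homology. It is enough
to control the first Betti number of one finite cover, and almost every Dehn
filling in a suitable family does so, because the exceptional fillings give
pairwise orthogonal vectors in a fixed vector space. The examples can be
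taken to be hyperbolic.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed, connected, oriented 3--manifold. Its \emph{cut number}
$c(X)$ is the largest number of disjoint, closed, 2--sided surfaces whose
union does not separate $X$. Equivalently, it is the largest rank of a free
quotient of $\pi_1(X)$, and we work with this description. Clearly
$c(X)\leq\beta_1(X)$. Divisibility results for quantum invariants led
Kerler, Przytycki and Sikora to ask whether
$c(X)\geq\frac13\beta_1(X)$; see \cite{Ha,Si}.

Harvey showed that $c(X)$ can equal $1$ whatever the value of
$\beta_1(X)\geq1$, by proving a stronger statement. For an epimorphism
$\phi\colon\pi_1(X)\twoheadrightarrow\Z$, write $X_\phi$ for the
corresponding infinite cyclic cover.

\begin{theorem}[Harvey {\cite[Theorem 3.1]{Ha}}]\label{harvey}
Every integer $m\geq1$ is the first Betti number of a closed, orientable
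3--manifold $X$ with $\rk H_1(X_\phi)=0$ for all epimorphisms
$\phi\colon\pi_1(X)\twoheadrightarrow\Z$.
\end{theorem}

We give a new proof, based on two observations. First, the rank of
$H_1(X_\phi)$ is at most the increase in $\beta_1$ from $X$ to the double
cover defined by $\phi$. The infinitely many classes $\phi$ can therefore be
treated together, in one cover of degree $2^m$. Second, if the $r$ boundary
tori of a 3--manifold are all filled with slope $1/n$, then for all but $r$
values of $n$ the result has the same first Betti number as the space
obtained by coning off the tori. We apply this when the coned-off space has
fundamental group $\Z^m$, so that its first Betti number is unchanged in
finite covers.

The complete proof consists of Propositions \ref{double} and \ref{filling}
and Theorem~\ref{main}. We add two complements, neither of which is needed
for Theorem~\ref{harvey}. Corollary~\ref{hyp} gives hyperbolic examples with
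cut number~1. Proposition~\ref{lcs} shows that for Harvey's own link every
$n\neq0$ works. This recovers her explicit examples, along with her result
that their groups have no free nilpotent quotient of rank 2 and class~3.

Harvey's proof is the only earlier proof of Theorem~\ref{harvey} that we
know. She does surgery on curves in $\#^m(S^1\times S^2)$ representing the
commutators of the generators, and compares the result with a 4--manifold
whose group is $\Z^m$. She then derives longitude and Jacobi relations from a
Wirtinger presentation, and shows that a $\binom m2\times\binom m2$ matrix
of these relations is, to first order at $t=1$, a nonzero scalar plus a
skew-symmetric matrix. We keep her curves and the comparison with $\Z^m$,
and we too rely in the end on the positivity of a sum of squares. Our proof
needs no link diagram, 4--manifold, commutator calculus or relation matrix.
Independently of Harvey, Sikora \cite{Si} used cup products to obtain
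$c(X)\leq2$ with arbitrary $\beta_1(X)$, and Leininger and Reid \cite{LR}
found surface bundles with $\beta_1(X)=5$ and $c(X)=1$.

The idea of controlling the rational homology of a finite cover by generic
Dehn surgery comes from Cooper and Long \cite{CL} and was developed by Bartel
and Page \cite[Section 3]{BP}, whose argument also uses a definite form.
Proposition~\ref{filling} is an elementary statement of this kind. The
formula for Betti numbers of cyclic covers used in Proposition~\ref{double}
is classical; Cochran and Masters \cite[Section 2]{CM}, who credit their
argument to Harvey, use it to relate the rank of $H_1(X_\phi)$ to the growth
of these numbers. No result from these papers is assumed below.

\section{Double Covers and Dehn Filling}

Let $\Lambda=\Q[t^{\pm1}]$. Given $X$ and $\phi$ as above, put
$A=H_1(X_\phi;\Q)$ and choose $\tau\in\pi_1(X)$ with $\phi(\tau)=1$. Then
$A$ is the rational abelianization of $\ker\phi$, with $t$ acting as
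conjugation by $\tau$. Since $X$ is compact, $A$ is finitely generated over
the principal ideal domain $\Lambda$. It is thus the direct sum of a torsion
module and a free module of rank $\rk H_1(X_\phi)$.

\begin{proposition}\label{double}
Let $X_d$ be the cover of $X$ corresponding to $\phi^{-1}(d\Z)$. Then
\[
\rk H_1(X_\phi)\leq\beta_1(X_2)-\beta_1(X).
\]
\end{proposition}

\begin{proof}
Abelianizing $\pi_1(X_d)=\ker\phi\rtimes\langle\tau^d\rangle$ gives
$\beta_1(X_d)=1+\dim_\Q A/(t^d-1)A$. By the Chinese remainder theorem,
\[
A/(t^2-1)A\cong A/(t-1)A\oplus A/(t+1)A.
\]
Hence $\beta_1(X_2)-\beta_1(X)=\dim_\Q A/(t+1)A$, and each summand $\Lambda$
of $A$ contributes $1$ to this dimension.
\end{proof}

Now let $E$ be a compact, connected, oriented 3--manifold whose boundary
consists of tori $T_1,\dots,T_r$. On each $T_k$ fix oriented simple closed
curves $\mu_k,\lambda_k$ with intersection number $+1$ in the boundary
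orientation. For $n\in\Z$, let $E(n)$ be the closed manifold obtained by Dehn
filling every $T_k$ along $\mu_k+n\lambda_k$. Let $C(E)$ be the space
obtained from $E$ by attaching a separate cone to each $T_k$.

\begin{proposition}\label{filling}
We have $\beta_1(E(n))=\beta_1(C(E))$ for all but at most $r$ integers $n$.
\end{proposition}

\begin{proof}
For $u\in H^1(E;\Q)$, let $u(\mu),u(\lambda)\in\Q^r$ be the vectors with
entries $u(\mu_k)$ and $u(\lambda_k)$. Since $[\partial E]=0$ in $H_2(E)$,
any two classes $u,v$ satisfy the familiar identity
\begin{equation}\label{stokes}
0=\langle u\cup v,[\partial E]\rangle
 =u(\mu)\cdot v(\lambda)-u(\lambda)\cdot v(\mu),
\end{equation}
where the dot is the standard inner product. By van Kampen's theorem,
restriction to $E$ identifies
\begin{align*}
H^1(E(n);\Q)&=\{u\mid u(\mu)=-n\,u(\lambda)\},\\
H^1(C(E);\Q)&=\{u\mid u(\mu)=u(\lambda)=0\}.
\end{align*}
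So for each exceptional $n$ there is a class $u_n$ with
$u_n(\mu)=-n\,u_n(\lambda)$ and $u_n(\lambda)\neq0$. If $n$ and $p$ are both
exceptional, \eqref{stokes} gives
\[
(p-n)\,u_n(\lambda)\cdot u_p(\lambda)=0.
\]
The $u_n(\lambda)$ are therefore pairwise orthogonal nonzero vectors in
$\Q^r$, and there are at most $r$ of them.
\end{proof}

\section{The Examples}

Let $m\geq1$ and $M=\#^m(S^1\times S^2)$, so that $\pi_1(M)$ is free on
generators $x_1,\dots,x_m$. Let $L\subset M$ be any link whose components
normally generate the commutator subgroup. For instance, take one component
in the free homotopy class of $[x_i,x_j]=x_ix_jx_i^{-1}x_j^{-1}$ for each
$i<j$. Let $r$ be the number of components of $L$, and let $E$ be its
exterior, with meridians $\mu_k$ and arbitrary longitudes $\lambda_k$,
oriented as in Section~2. The following statement implies
Theorem~\ref{harvey}.

\begin{theorem}\label{main}
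For all but at most $2^mr$ integers $n$, the manifold $X=E(n)$ has
$\beta_1(X)=m$ and $\rk H_1(X_\phi)=0$ for all epimorphisms
$\phi\colon\pi_1(X)\twoheadrightarrow\Z$.
\end{theorem}

Before the proof we record the consequence for cut numbers (compare
\cite[Corollary 3.2]{Ha}).

\begin{corollary}\label{hyp}
Every $m\geq1$ is the first Betti number of a closed, orientable, hyperbolic
3--manifold $X$ with $\rk H_1(X_\phi)=0$ for all $\phi$, and with $c(X)=1$.
\end{corollary}

\begin{proof}
By Myers \cite[Theorem 1.1]{My} and the hyperbolization of Haken manifolds,
every nonempty link in a closed, connected, orientable 3--manifold is
homotopic to a link whose complement is hyperbolic of finite volume. Our
hypothesis on $L$ involves only its homotopy class, so we may take $L$ to be
such a link. (For $m=1$, start with a null-homotopic knot.) By Thurston
\cite[Theorem 5.8.2]{Th}, every filling of $E$ which avoids a certain finite
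set of slopes on each boundary torus is hyperbolic. Thus for large $n$ the
manifold $X=E(n)$ is hyperbolic and satisfies the conclusion of
Theorem~\ref{main}.

Suppose that $\pi_1(X)$ maps onto the free group $F=\langle x,y\rangle$.
Let $\phi$ be the composite with the map $F\to\Z$ given by $x\mapsto1$,
$y\mapsto0$. The kernel of the latter map is free on the elements
$x^kyx^{-k}$, so its abelianization is $\Z[t^{\pm1}]$. This module is a
quotient of $H_1(X_\phi)$, which is impossible. Hence $c(X)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Killing the meridians in $\pi_1(E)$ gives $\pi_1(M)$, and killing the
longitudes as well abelianizes this group. Hence $\pi_1(C(E))=\Z^m$, and for
every $n$ the map $\pi_1(E)\twoheadrightarrow\Z^m$ factors through an
epimorphism $q\colon\pi_1(E(n))\twoheadrightarrow\Z^m$.

Let $E'\to E$ be the connected cover of degree $2^m$ corresponding to the
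preimage of $(2\Z)^m$. The group of each boundary torus of $E$ dies in
$\Z^m$, so $\partial E'$ consists of $2^mr$ tori, each projecting
homeomorphically. Lift the orientation and the curves $\mu_k,\lambda_k$ to
$E'$. The covering then extends over the cones and over the filling solid
tori. Thus $E'(n)$ is the cover of $E(n)$ corresponding to
$q^{-1}((2\Z)^m)$, and $C(E')$ is the cover of $C(E)$ with fundamental group
$(2\Z)^m$. Applying Proposition~\ref{filling} to $E'$, we get
\[
\beta_1(E'(n))=\beta_1(C(E'))=m
\]
for all but at most $2^mr$ integers $n$.

Fix such an $n$, and put $X=E(n)$ and $X'=E'(n)$. By transfer, $\beta_1$
does not decrease on passing to a finite cover. Since $q$ is onto,
$m\leq\beta_1(X)\leq\beta_1(X')=m$. So $\beta_1(X)=m$, and every
$\phi\colon\pi_1(X)\twoheadrightarrow\Z$ factors through $q$. In particular
$\phi$ takes even values on $\pi_1(X')$, so $X'$ covers the double cover
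$X_2$ defined by $\phi$. By Proposition~\ref{double},
\[
\rk H_1(X_\phi)\leq\beta_1(X_2)-\beta_1(X)\leq\beta_1(X')-\beta_1(X)=0.
\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{harvey}. We finish by showing that
identity \eqref{stokes}, taken with twisted coefficients, also handles the
particular manifolds of \cite{Ha}.

View $M$ as 0--surgery on an $m$--component unlink $U\subset S^3$ with
meridians $x_i$. Harvey's link $L$ has one component for each $i<j$,
representing $[x_i,x_j]$ in $\pi_1(S^3-U)$, and these components lie in
disjoint balls in $S^3$. Take $\lambda_{ij}$ to be the 0--framed longitude.
It has linking number zero with every component of $U\cup L$, so it is
null-homologous in $E$. Her manifold is $E(1)$ or $E(-1)$, according to the
orientation convention. For that manifold the next statement is
\cite[Theorem 3.1 and Proposition 3.3]{Ha}. As usual $F_1=F=\langle
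x,y\rangle$ and $F_{k+1}=[F,F_k]$.

\begin{proposition}\label{lcs}
For this link and any $n\neq0$, the manifold $X=E(n)$ has
$H_1(X)\cong\Z^m$ and $\rk H_1(X_\phi)=0$ for all $\phi$. Moreover, $F/F_4$
is not a quotient of $G=\pi_1(X)$.
\end{proposition}

\begin{proof}
Since the longitudes vanish in $H_1(E)$, we have
$H_1(X)=H_1(E)/\langle\mu_{ij}\rangle=H_1(M)\cong\Z^m$.

Put $s=t-1$ and $R=\Lambda/(s^3)$. Let $\phi\colon G\twoheadrightarrow\Z$,
and let $u\colon G\to R$ be a cocycle, meaning that
$u(gh)=u(g)+t^{\phi(g)}u(h)$. Its reduction modulo $s$ is a homomorphism
$\psi\colon G\to\Q$. We claim that \emph{$\psi$ is a multiple of $\phi$}.

Pull $u,\phi,\psi$ back to $\pi=\pi_1(E)$, and join each boundary torus to
the base point by a path. Choose lifts of the $x_i$ to $\pi$, still called
$x_i$. They define a retraction $\rho\colon\pi\to\pi_1(M)\to\pi$. As $\phi$
and $\psi$ kill the meridians, $\phi\rho=\phi$ and $\psi\rho=\psi$. Hence
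$v=u\rho$ is a cocycle with $v\equiv u\pmod s$ and $v(\mu_{ij})=0$. Since
$\rho(\lambda_{ij})$ is conjugate to $[x_i,x_j]$, the value
$v(\lambda_{ij})$ is a power of $t$ times
\[
u([x_i,x_j])=(t^{\phi(x_i)}-1)u(x_j)-(t^{\phi(x_j)}-1)u(x_i).
\]
Therefore
\[
v(\lambda_{ij})\equiv s\,d_{ij}\pmod{s^2},\qquad\text{where }
d_{ij}=\phi(x_i)\psi(x_j)-\phi(x_j)\psi(x_i)\in\Q.
\]
The cocycle $u-v$ takes values in $sR$, and $t$ acts trivially on $sR/s^2R$.
Modulo $s^2$ it is thus a homomorphism, and so it kills the null-homologous
curve $\lambda_{ij}$. Since $\mu_{ij}\lambda_{ij}^n$ dies in $G$, we obtain
\[
u(\mu_{ij})=-n\,u(\lambda_{ij})\equiv-ns\,d_{ij}\pmod{s^2}.
\]

Let a bar denote the involution $t\mapsto t^{-1}$ of $R$. The pairing
$(a,b)\mapsto a\bar b$ is unchanged when $a$ and $b$ are both multiplied by
$t$, so it defines a cup product $u\cup v\in H^2(E;R)$ with untwisted
coefficients. The twisting is trivial on each boundary torus. Evaluating on
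$[\partial E]$ as in \eqref{stokes}, and using $v(\mu_{ij})=0$ and
$\bar s\equiv-s\pmod{s^2}$, we find
\[
0=\sum_{i<j}u(\mu_{ij})\,\overline{v(\lambda_{ij})}
 =ns^2\sum_{i<j}d_{ij}^{\,2}\qquad\text{in }R.
\]
So every $d_{ij}$ is zero, which proves the claim.

If $H_1(X_\phi)$ had positive rank, there would be a $\Lambda$--linear
surjection $f\colon A\to R$, with $A$ and $\tau$ as in Section~2. Setting
$u(g\tau^k)=f([g])$ for $g\in\ker\phi$ would define a cocycle with
$\psi\neq0$ and $\psi(\tau)=0$, contrary to the claim.

Finally, the group $R\rtimes\langle t\rangle$ is nilpotent of class 3, so
there is a homomorphism $F/F_4\to R\rtimes\langle t\rangle$ with
$x\mapsto(0,t)$ and $y\mapsto(1,t^0)$. Composing it with an epimorphism
$G\twoheadrightarrow F/F_4$ would give a homomorphism
$g\mapsto(u(g),t^{\phi(g)})$ for which $(\phi,\psi)$ maps $G$ onto $\Z^2$.
This again contradicts the claim.
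\end{proof}

\end{document}
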